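\documentclass[a4paper, oneside, reqno, 12pt]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cp}{cap}

\title[Intersecting triangle systems]{Intersecting triangle systems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \textit{triangle system} is a family of closed triangles whose vertices belong to a finite set of points in general position in the plane. It is called \textit{intersecting} if any two of its triangles have a common point. We show that an intersecting triangle system on \(n\geq 3\) points has at most \(n(n^2+12n-37)/24\) triangles if \(n\) is odd and at most \(n(n^2+12n-40)/24\) triangles if \(n\) is even. This proves a conjecture of F\"uredi, Mubayi, O'Neill, and Verstra\"ete, who established the same bound for points in convex position.

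The bound is tight for every \(n\geq 3\).
\end{abstract}

\maketitle

\section{Introduction}

A \textit{triangle system} on a finite set \(P\) of points in the plane, no three of them collinear, is a family \(\T\) of closed triangles with vertices in \(P\). The system is \textit{intersecting} if any two of its triangles share a point, and \textit{strongly intersecting} if any two of them share an interior point. It is \textit{convex} if \(P\) is in convex position. By a classical theorem going back to Hopf and Pannwitz~\cite{HP} and Sutherland~\cite{Su}, at most \(n\) segments spanned by \(n\) points in general position can pairwise intersect. We are concerned with the same question for triangles.

Bra{\ss}~\cite{Br} and Aronov, Dujmovi\'c, Morin, Ooms, and da~Silveira~\cite{ADMOS} studied the order of magnitude of convex triangle systems with forbidden pairs of triangles. Frankl, Holmsen, and Kupavskii~\cite{FHK} proved that the largest strongly intersecting convex triangle system on \(n\) points has
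\[
\Delta(n):=
\begin{cases}
(n^3-n)/24 & \text{if \(n\) is odd},\\
(n^3-4n)/24 & \text{if \(n\) is even}
\end{cases}
\]
triangles. They asked what happens for arbitrary point sets, and what happens if the triangles are allowed to meet only in boundary points. F\"uredi, Mubayi, O'Neill, and Verstra\"ete~\cite{FMOV} answered each of these questions separately: A strongly intersecting system on any \(n\) points has at most \(\Delta(n)\) triangles, and the largest intersecting convex system has exactly \(\Delta(n)+n(n-3)/2\) triangles. When both restrictions are dropped, one arrives at the direct analogue of the question about segments.

\begin{problem}\label{problem:main}
For an integer \(n\geq 3\), find the largest size of an intersecting triangle system on \(n\) points.
\end{problem}

In~\cite{FMOV}, the answer was shown to be \(\Delta(n)+\Theta(n^2)\), where the upper bound relies on a theorem of Valtr~\cite{Va} on pairwise avoiding segments. Conjecture~1 of~\cite{FMOV} states that convex position is optimal for every \(n\geq 3\). We prove this conjecture.

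\begin{theorem}\label{theorem:main}
Let \(\T\) be an intersecting triangle system on \(n\geq 3\) points. Then
\[
|\T|\leq \Delta(n)+\frac{n(n-3)}{2}.
\]
\end{theorem}

In one degenerate case, we use the first of the two results of~\cite{FMOV} quoted above.

\begin{theorem}[F\"uredi, Mubayi, O'Neill, and Verstra\"ete~\cite{FMOV}]\label{theorem:strong}
A strongly intersecting triangle system on \(n\) points has at most \(\Delta(n)\) triangles.
\end{theorem}

We also borrow the main idea of its proof, which is to orient the sides of the triangles and to count directed triangles as in a tournament. The obstacle to this approach is formed by \textit{double edges}, that is, by segments which are sides of two triangles of \(\T\) lying in opposite half-planes. An intersecting convex system has at most \(n\) double edges. This fails in general: If five points have a triangular convex hull, then all ten triangles pairwise intersect, and there are seven double edges. We rotate a line meeting all the triangles and use it to assign some of the double edges to their endpoints, in the spirit of Perles' proof of the theorem on segments; see~\cite{PA}. A point may get many edges, but we show that these edges carry few triangles in total.

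Section~\ref{section:preliminaries} contains a counting identity and several lemmas on the rotating line. Theorem~\ref{theorem:main} is proved in Section~\ref{section:proof}. In Section~\ref{section:discussion}, we recall why the bound is tight and state some open questions.

\section{Preliminaries}
\label{section:preliminaries}

From now on, \(P\) is a set of \(n\) points in general position, and \(\T\) is a non-empty intersecting triangle system on \(P\). An \textit{edge} is any segment with both endpoints in \(P\), and a \textit{triangle} is any triangle with vertices in \(P\), not necessarily a member of \(\T\).

We begin with a variant of the classical count of directed triangles in a tournament; see~\cite{Mo}. Let \(G\) be a graph on \(P\), and suppose that every edge not in \(G\) is given an orientation. Put \(s(u,v)=1\) and \(s(v,u)=-1\) if \(uv\) is oriented from \(u\) to \(v\), and put \(s(u,v)=0\) if \(uv\in E(G)\). Let \(\deg v\) be the degree of \(v\) in \(G\), and let \(b(v)=\sum_{u\ne v}s(v,u)\). For a triangle \(uvw\) with exactly \(j\) sides in \(G\), define its \textit{weight} by
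\[
W(uvw)=1+s(u,v)s(v,w)+s(v,w)s(w,u)+s(w,u)s(u,v)-\binom j2 .
\]
The weight belongs to \(\{0,4\}\) for \(j=0\) and to \(\{0,2\}\) for \(j=1\). It equals \(0\) for \(j=2\) and \(-2\) for \(j=3\). If all the oriented sides of the triangle go counterclockwise around it, then
\begin{equation}\label{equation:regular weight}
W(uvw)=4-2j.
\end{equation}

\begin{lemma}\label{lemma:identity}
The total weight of all triangles equals
\[
\frac{n^3-n}{6}-\frac12\sum_{v\in P}\big(\deg^2 v+b(v)^2\big).
\]
\end{lemma}

\begin{proof}
Fix \(v\in P\). Summing over the unordered pairs \(\{u,w\}\subseteq P\setminus\{v\}\), we get
\[
\sum_{\{u,w\}}s(u,v)s(v,w)=-\sum_{\{u,w\}}s(v,u)s(v,w)=\frac{n-1-\deg v-b(v)^2}{2}.
\]
The terms \(\binom j2\) add up to the number of pairs of adjacent edges of \(G\). Hence the total weight is
\[
\binom n3+\sum_{v\in P}\frac{n-1-\deg v-b(v)^2}{2}-\sum_{v\in P}\binom{\deg v}{2},
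\]
and it remains to note that \(\binom n3+\binom n2=(n^3-n)/6\).
\end{proof}

For an integer \(d\), put \(\rho(d)=\lfloor (d-2)^2/4\rfloor\). Since \((d-2)^2/4-(d-3)=(d-4)^2/4\), we have
\begin{equation}\label{equation:rho}
\rho(d)\geq \max\{0,\,d-3\}.
\end{equation}

\begin{corollary}\label{corollary:weight}
The total weight of all triangles is at most
\[
4\Delta(n)+2n-4|E(G)|-2\sum_{v\in P}\rho(\deg v).
\]
\end{corollary}

\begin{proof}
Let \(\varepsilon=1\) if \(n\) is even and \(\varepsilon=0\) if \(n\) is odd, so that \((n^3-n)/6=4\Delta(n)+\varepsilon n/2\). As \(d^2=(d-2)^2+4d-4\), Lemma~\ref{lemma:identity} shows that the total weight equals
\[
4\Delta(n)+2n-4|E(G)|-\frac12\sum_{v\in P}\big((\deg v-2)^2+b(v)^2-\varepsilon\big).
\]
Each summand is at least \(4\rho(\deg v)\). Indeed, for odd \(\deg v\) we have \(4\rho(\deg v)=(\deg v-2)^2-1\). For even \(\deg v\) we have \(b(v)\equiv n-1\pmod 2\), and so \(b(v)^2\geq\varepsilon\).
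\end{proof}

Now we introduce the rotating line. For \(\theta\in\mathbb R\), which we think of as time, let \(e_\theta=(\cos\theta,\sin\theta)\). The map \(x\mapsto\langle x,e_\theta\rangle\) sends the triangles of \(\T\) to pairwise intersecting closed intervals. Their common part is thus a non-empty closed interval, possibly a single point. Let \(\gamma(\theta)\) be its midpoint. The \textit{height} of \(v\in P\) at time \(\theta\) is
\[
h_v(\theta)=\langle v,e_\theta\rangle-\gamma(\theta).
\]
The words \textit{lowest} and \textit{highest} refer to these heights, with ties allowed. Two points \textit{meet} at time \(\theta\) if their heights are equal at this time. The following properties are immediate.
\begin{itemize}
\item[(H1)] The function \(h_v\) is continuous, and \(h_v(\theta+\pi)=-h_v(\theta)\).
\item[(H2)] The meeting times of two points \(u,v\) form a set \(t+\pi\mathbb Z\), and \(h_u-h_v\) changes sign at each of them. No three points have the same height at the same time.
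\item[(H3)] At any time, a lowest vertex of a triangle of \(\T\) has non-positive height, and a highest one has non-negative height.
\end{itemize}
If \(uv\) is a double edge, then at a meeting time of \(u\) and \(v\) these points are lowest in one triangle of \(\T\) and highest in another. This gives one more property.
\begin{itemize}
\item[(H4)] The endpoints of a double edge meet at height \(0\).
\end{itemize}

We say that something holds \textit{just before} \(t\) if it holds on \((t-\delta,t)\) for some \(\delta>0\), and we use the words \textit{just after} in the same way. The interval \([0,2\pi]\) splits into finitely many intervals, on each of which \(h_v\) is a linear combination of \(\cos\theta\) and \(\sin\theta\). Therefore, just before any time, \(h_v\) is positive, negative, or identically zero, and the same is true just after any time.

\textit{In the rest of this section, we assume that no function \(h_v\) vanishes identically.}

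Define the \textit{sign} \(\sigma_v(\theta)\in\{+,-\}\) to be the first non-zero sign taken by \(h_v\) from time \(\theta\) on. Formally, this is the sign of \(h_v\) just after \(\inf\{\varphi\geq\theta: h_v(\varphi)\ne0\}\). Thus \(\sigma_v(\theta)=+\) implies \(h_v(\theta)\geq 0\), and \(\sigma_v(\theta)=-\) implies \(h_v(\theta)\leq0\). The signs \(\sigma_v(\theta)\) and \(\sigma_v(\theta+\pi)\) are opposite, and \(\sigma_v\) keeps the value \(\sigma_v(\theta)\) just after \(\theta\). We say that \(v\) \textit{switches} at time \(t\) if the value of \(\sigma_v\) just before \(t\) differs from \(\sigma_v(t)\). Two facts follow from the definition.
\begin{itemize}
\item[(S1)] If \(v\) switches at time \(t\), then \(h_v(t)=0\), and \(h_v\ne0\) just before \(t\).
\item[(S2)] If \(h_v\leq 0\) on \([\alpha,\beta)\) and \(h_v<0\) just before \(\beta\), then \(\sigma_v=-\) on \([\alpha,\beta)\).
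\end{itemize}

A point \(v\) \textit{claims} an edge \(uv\) if this edge is double and \(v\) switches at the meeting times of \(u\) and \(v\). A vertex \(v\) of a triangle is \textit{grounded} in this triangle if \(h_v\leq0\) whenever \(v\) is a lowest vertex of the triangle. By (H3), all vertices of a triangle of \(\T\) are grounded in it.

\begin{lemma}\label{lemma:two grounded}
If all sides of a triangle are double edges, then at least two of its vertices are grounded in it.
\end{lemma}

\begin{proof}
Suppose that its vertices \(u\) and \(v\) are not grounded. Then there are times \(\alpha\) and \(\beta\) with
\[
0<h_u(\alpha)\leq h_v(\alpha)\quad\text{and}\quad 0<h_v(\beta)\leq h_u(\beta).
\]
Hence some convex combination \(e\) of \(e_\alpha\) and \(e_\beta\) satisfies \(\langle v-u,e\rangle=0\). Let \(uvw\in\T\). By (H3), the heights \(h_w(\alpha)\) and \(h_w(\beta)\) are non-positive, and so \(\langle w-u,e\rangle<0\). Thus \(e\ne0\), and all such points \(w\) lie on the same side of the line \(uv\). This is impossible because \(uv\) is a double edge.
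\end{proof}

The next lemma limits the number of triangles on the edges claimed by one point.

\begin{lemma}\label{lemma:slot}
Let \(v,w\in P\) be distinct. Each open half-plane bounded by the line \(vw\) contains at most one point \(u\in P\) such that \(v\) claims \(uv\) and \(v\) is grounded in \(uvw\).
\end{lemma}

\begin{proof}
Choose \(\alpha\) so that \(h_w>h_v\) on \((\alpha,\alpha+\pi)\). Suppose that one half-plane contains two such points \(u\) and \(u'\). By (H2), they meet \(v\) at distinct times \(t,t'\in(\alpha,\alpha+\pi)\), and we may assume that \(t<t'\). The point \(v\) switches at both of these times. The differences \(h_u(\alpha)-h_v(\alpha)\) and \(h_{u'}(\alpha)-h_v(\alpha)\) have the same sign, so there are two cases.
\begin{itemize}
\item[1.] Both differences are positive. Then \(v\) is a lowest vertex of \(u'vw\) on \([\alpha,t']\), and so \(h_v\leq0\) on this interval. By (S1), we have \(h_v<0\) just before \(t'\). By (S2), the sign \(\sigma_v\) is constant on \([\alpha,t')\), although \(v\) switches at time \(t\).
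\item[2.] Both differences are negative. Then \(v\) is a lowest vertex of \(uvw\) on \([t,\alpha+\pi]\), and so \(h_v\leq0\) on this interval. By (S1), we have \(h_{u'}<h_v<0\) just before \(t'\). Since \(u'v\) is a double edge, there is a triangle \(u'vz\in\T\) with \(h_z(t')<0\). Just before \(t'\), all its vertices have negative heights, contrary to (H3).\qedhere
\end{itemize}
\end{proof}

Next, consider a double edge \(pq\) claimed by neither of its endpoints. Near a meeting time of \(p\) and \(q\), both \(\sigma_p\) and \(\sigma_q\) are constant. They are also equal, as otherwise \(h_p-h_q\) would not change sign. Hence there is a meeting time \(t\), unique modulo \(2\pi\), such that
\[
\sigma_p=\sigma_q=+\quad\text{in a neighbourhood of } t.
\]
By (H4), the points of height \(0\) at time \(t\) are \(p\) and \(q\). A triangle \(pqx\in\T\) with \(h_x(t)>0\) is called \textit{exceptional}, and \(x\) is called its \textit{tip}. When we speak of an exceptional triangle \(pqx\), we always name its vertices so that \(x\) is the tip and \(h_p>h_q\) on \((t,t+\pi)\). We call \(t\) the \textit{start} of this triangle, and we call the meeting time \(t^*\in(t,t+\pi)\) of \(q\) and \(x\) its \textit{end}. The triangles of \(\T\) that do not arise in this way from any of their sides are called \textit{regular}.

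\begin{lemma}\label{lemma:exceptional}
Let \(pqx\) be an exceptional triangle with start \(t\) and end \(t^*\). Then the following statements hold.
\begin{itemize}
\item[(a)] We have \(h_q>0\) just before \(t\), and \(h_q=0\) on \([t,t^*]\).
\item[(b)] The edge \(px\) is not double.
\item[(c)] We have \(\sigma_x=-\) on \([t^*,t^*+\pi)\).
\item[(d)] The point \(x\) claims no edge other than \(qx\). If \(qx\) is double, then it is claimed by \(x\) and not by \(q\).
\end{itemize}
\end{lemma}

\begin{proof}
(a) Just before \(t\), we have \(\sigma_p=+\), and so \(h_q>h_p\geq0\). On \([t,t^*]\), the point \(q\) is a lowest vertex of \(pqx\), and so \(h_q\leq0\). A negative value on this interval would give \(\sigma_q(t)=-\) by (S2).

(b) By (a), we have \(h_x>0\) on \([t,t^*)\) and \(h_p>0\) on \((t,t^*]\), while \(h_p(t)=h_x(t^*)=0\). Thus \(p\) and \(x\) meet at some time \(t_0\in(t,t^*)\) at a positive height, and (H4) applies.

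(c) The interval \([t^*,t+\pi]\) lies both in \([t^*,t^*+\pi]\), where \(h_x\leq h_q\), and in \([t_0,t_0+\pi]\), where \(h_x\leq h_p\). By (H3), we have \(h_x\leq0\) on this interval. By (H1), we have \(h_x<0\) on \([t+\pi,t^*+\pi)\). It remains to use (S2).

(d) By (c), the point \(x\) switches exactly at the times in \(t^*+\pi\mathbb Z\), and at these times it meets only \(q\). By (a) and (S1), the point \(q\) does not switch at time \(t^*\).
\end{proof}

\begin{corollary}\label{corollary:tips}
Every exceptional triangle has exactly one tip, and every point is the tip of at most one exceptional triangle.
\end{corollary}

\begin{proof}
By parts (b) and (d) of Lemma~\ref{lemma:exceptional}, the only unclaimed double side of an exceptional triangle \(pqx\) is \(pq\). This proves the first statement.

By part (c), the tip \(x\) determines the end \(t^*\) modulo \(2\pi\). Then \(q\) is the point that meets \(x\) at time \(t^*\). By part (a), the start \(t\) is the left endpoint of the maximal interval containing \(t^*\) on which \(h_q\) vanishes. Finally, \(p\) is the point that meets \(q\) at time \(t\).
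\end{proof}

\begin{lemma}\label{lemma:helper}
Let \(pqx\) be an exceptional triangle with start \(t\) and end \(t^*\). Suppose that \(qxy\in\T\) and \(h_y(t)<0<h_y(t^*)\). Then the following statements hold.
\begin{itemize}
\item[(a)] The points \(y\) and \(q\) meet at some time \(t'\in(t,t^*)\), and \(\sigma_y=-\) on \([t'-\pi,t')\). In particular, \(y\) claims no edge other than \(qy\).
\item[(b)] The point \(y\) is not a tip.
\item[(c)] The point \(q\) is not grounded in \(pqy\).
\end{itemize}
\end{lemma}

\begin{proof}
(a) The time \(t'\) exists because \(h_q=0\) on \([t,t^*]\). Moreover, \(h_y<0\) on \([t,t')\) and \(h_y\geq0\) on \([t',t^*]\). By (H1), we have \(h_y\leq0\) on \([t'-\pi,t^*-\pi]\). On \([t^*-\pi,t']\), we have \(h_y\leq h_q\leq h_x\), and so \(h_y\leq0\) by (H3). Now (S2) gives \(\sigma_y=-\) on \([t'-\pi,t')\). Hence \(y\) switches only when it meets \(q\).

(b) Suppose that \(y\) is the tip of an exceptional triangle. We recover this triangle as in the proof of Corollary~\ref{corollary:tips}. By (a), its end may be taken to be \(t'-\pi\). At this time \(y\) meets \(q\), and so the start is \(t-\pi\). By Lemma~\ref{lemma:exceptional}(a), the function \(h_q\) is then positive both just before \(t-\pi\) and just before \(t\), contrary to (H1).

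(c) The point \(q\) is a lowest vertex of \(pqy\) on \([t',t+\pi]\). If it were grounded in this triangle, then we would have \(h_q\leq0\) on the whole of \([t,t+\pi]\). By Lemma~\ref{lemma:exceptional}(a) and (H1), we have \(h_q<0\) just before \(t+\pi\). Thus (S2) would give \(\sigma_q(t)=-\), a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
\label{section:proof}

For \(n\in\{3,4,5\}\), the desired bound equals \(\binom n3\), so we assume that \(n\geq6\). We distinguish two cases.

\textit{Case 1.} Let \(h_v\) vanish identically for some \(v\in P\). Then every line through \(v\) meets every triangle of \(\T\), and so all these triangles contain \(v\). At most \(\binom{n-1}2=n(n-3)/2+1\) of them have \(v\) as a vertex. The others contain \(v\) in the interior, and by Theorem~\ref{theorem:strong} there are at most \(\Delta(n-1)\) of them. Since \(\Delta(n)-\Delta(n-1)\geq n(n-2)/8\geq1\), the bound follows.

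\textit{Case 2.} Let no function \(h_v\) vanish identically, so that all results of Section~\ref{section:preliminaries} are available. We use the discharging method.
\medskip

First, we choose the graph \(G\) and the orientation. Call a double edge \textit{thin} if it is the side \(qx\) of an exceptional triangle \(pqx\) and no other triangle \(qxy\in\T\) lies on the same side of the line \(qx\) as \(pqx\). By Lemma~\ref{lemma:exceptional}(d) and Corollary~\ref{corollary:tips}, a thin edge is claimed, and it determines the triangle \(pqx\). Let \(G\) consist of all claimed edges that are not thin. For each edge of \(G\), choose an endpoint that claims it, and call this endpoint the \textit{owner} of the edge. If \(m(v)\) denotes the number of edges owned by \(v\), then
\begin{equation}\label{equation:owners}
\sum_{v\in P}m(v)=|E(G)|.
\end{equation}
Orient the edges not in \(G\) by the following rules.
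\begin{itemize}
\item[1.] An edge that is not double is oriented so that all triangles of \(\T\) having it as a side lie on its left. If there are no such triangles, then the orientation is arbitrary.
\item[2.] An unclaimed double edge \(pq\) is oriented so that the points of negative height at time \(t\) lie on its left, where \(t\) is a meeting time of \(p\) and \(q\) with \(\sigma_p(t)=\sigma_q(t)=+\).
\item[3.] A thin edge \(qx\) is oriented so that the corresponding exceptional triangle \(pqx\) lies on its right.
\end{itemize}
In each case, a triangle of \(\T\) lying on the right of one of its sides is exceptional. Hence \textit{all oriented sides of a regular triangle go counterclockwise around it}.
\medskip

Second, we let the triangles send charges to the points.
\begin{itemize}
\item[1.] A regular triangle sends a \textit{unit charge} through each of its sides belonging to \(G\) to the owner of this side.
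\item[2.] Suppose that a triangle does not belong to \(\T\), but all its sides belong to \(G\). By Lemma~\ref{lemma:two grounded}, we can choose a side whose endpoints are both grounded in the triangle. The triangle sends a \textit{unit charge} through this side to its owner.
\item[3.] An exceptional triangle sends a charge of \(2\) to its tip.
\end{itemize}
Notice that if a triangle sends a unit charge through a side, then \textit{both endpoints of this side are grounded in the triangle}.

For each triangle, consider its weight plus twice the charge that it sends. For a regular triangle, this number equals \(4\) by~\eqref{equation:regular weight}. An exceptional triangle has a side outside \(G\), so its weight is non-negative and the number is at least \(4\). For a triangle not in \(\T\), the number is non-negative: The weight is negative only if all three sides are in \(G\), and then it equals \(-2\). Denoting by \(\ch(v)\) the total charge received by \(v\) and applying Corollary~\ref{corollary:weight}, we get
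\begin{equation}\label{equation:main}
4|\T|\leq 4\Delta(n)+2n-4|E(G)|-2\sum_{v\in P}\rho(\deg v)+2\sum_{v\in P}\ch(v).
\end{equation}
\medskip

Third, we compare the charge of a point \(v\) with its \textit{capacity}
\[
\cp(v):=n-4+2m(v)+\rho(\deg v).
\]
Say that \(v\) receives a unit \textit{from} \(w\) if a triangle \(uvw\) sends it a unit charge through the side \(uv\). In this situation, \(v\) claims \(uv\) and is grounded in \(uvw\). By Lemma~\ref{lemma:slot}, the point \(v\) receives at most two units from any \(w\). If \(vw\notin E(G)\), then it receives at most one, because the triangle \(uvw\) must be regular, and so \(u\) lies on the left of the oriented edge joining \(v\) and \(w\).

Suppose that \(v\) is not a tip. Using~\eqref{equation:rho}, we check that \(\ch(v)\leq\cp(v)\).
\begin{itemize}
\item[1.] If \(m(v)=0\), then \(\ch(v)=0<n-4\leq\cp(v)\).
\item[2.] If \(m(v)=1\), then all units pass through one edge, and so \(\ch(v)\leq n-2\leq\cp(v)\).
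\item[3.] If \(m(v)=2\), then let \(vu\) and \(vu'\) be the edges owned by \(v\). A unit from \(u\) can pass only through \(vu'\), and a unit from \(u'\) only through \(vu\). Thus \(v\) receives two units from at most \(\deg v-2\) points, and so \(\ch(v)\leq n+\deg v-3\leq\cp(v)\).
\item[4.] If \(m(v)\geq3\), then \(\ch(v)\leq n-1+\deg v\leq n+2+\rho(\deg v)\leq\cp(v)\).
\end{itemize}

Now let \(x\) be the tip of an exceptional triangle \(pqx\), which is unique by Corollary~\ref{corollary:tips}. By Lemma~\ref{lemma:exceptional}(d), the point \(x\) can own only the edge \(qx\). If \(m(x)=0\), then \(\ch(x)=2\leq n-4\leq\cp(x)\), since \(n\geq6\). If \(m(x)=1\), then \(x\) receives no unit from \(p\) or \(q\) and at most one unit from any other point. Hence
\[
\ch(x)\leq 2+(n-3)\leq\cp(x)+1.
\]
Call the tip \(x\) \textit{overloaded} if \(\ch(x)=\cp(x)+1\). In this case, \(x\) owns \(qx\), and for every \(w\in P\setminus\{p,q,x\}\) the triangle \(qxw\) sends a unit charge through \(qx\).
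\medskip

Fourth, we assign to every overloaded tip \(x\) a point with spare capacity. Let \(t\) and \(t^*\) be the start and the end of its triangle \(pqx\). We claim that
\begin{equation}\label{equation:negative}
h_w(t)<0\quad\text{for all } w\in P\setminus\{p,q,x\}.
\end{equation}
Indeed, \(h_w(t)\ne0\) by (H2). Suppose that \(h_w(t)>0\). Just before \(t\), the point \(q\) is then the lowest vertex of \(qxw\), and its height is positive by Lemma~\ref{lemma:exceptional}(a). So \(q\) is not grounded in \(qxw\), and this triangle cannot send a unit charge through \(qx\). This proves~\eqref{equation:negative}.

The edge \(qx\) belongs to \(G\), so it is not thin. Therefore, there is a triangle \(qxy\in\T\) with \(y\ne p\) on the same side of the line \(qx\) as \(p\), that is, with \(h_y(t^*)>0\). Fix one such point \(y=y(x)\). By~\eqref{equation:negative}, we can apply Lemma~\ref{lemma:helper}. It shows that \(y\) is not a tip, that \(y\) can own only the edge \(qy\), and that the triangle \(pqy\) sends no unit charge through \(qy\). Thus either \(m(y)=0\) and \(\ch(y)=0\), or \(m(y)=1\) and \(\ch(y)\leq n-3\). In both cases,
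\[
\ch(y)\leq\cp(y)-1.
\]

The map \(x\mapsto y(x)\) is injective. Indeed, by Lemma~\ref{lemma:helper}(a), the point \(y\) determines the time \(t'\) modulo \(2\pi\), and hence the point \(q\) that it meets at this time. Next, \(t\) is the left endpoint of the maximal interval containing \(t'\) on which \(h_q\) vanishes. By~\eqref{equation:negative}, the tip \(x\) is the only point of positive height at time \(t\).
\medskip

Finally, every overloaded tip \(x\) exceeds its capacity by \(1\), this excess is compensated at \(y(x)\), and no other point exceeds its capacity. Together with~\eqref{equation:owners}, this gives
\[
\sum_{v\in P}\ch(v)\leq\sum_{v\in P}\cp(v)=n(n-4)+2|E(G)|+\sum_{v\in P}\rho(\deg v).
\]
Substituting this bound into~\eqref{equation:main}, we conclude that
\[
4|\T|\leq4\Delta(n)+2n+2n(n-4)=4\Delta(n)+2n(n-3),
\]
as required. \qed

\section{Discussion}
\label{section:discussion}

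\subsection{Tightness of the theorem.}
Convex systems attaining the bound were found in~\cite{FMOV}. For completeness, we describe one of them. Let \(x_1,\dots,x_n\) be the vertices of a convex polygon in cyclic order, with indices taken modulo \(n\). Let \(A_i=\{x_i,x_{i+1},\dots,x_{i+k_i-1}\}\), where
\[
k_i=\lfloor n/2\rfloor\ \text{ for } 1\leq i\leq n/2\qquad\text{and}\qquad k_i=\lfloor (n-1)/2\rfloor\ \text{ for } n/2<i\leq n.
\]
Let \(\T_n\) consist of all triangles whose vertex set lies in none of the sets \(A_i\).

Two disjoint triangles can be separated by a line avoiding the vertices of the polygon. This line splits the vertices into two sets of consecutive points, and one of these sets lies in some \(A_i\). Hence \(\T_n\) is intersecting. Every triangle not in \(\T_n\) consists, for exactly one \(i\), of \(x_i\) and two more points of \(A_i\). Therefore,
\[
|\T_n|=\binom n3-\sum_{i=1}^n\binom{k_i-1}{2}=
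\begin{cases}
n(n^2+12n-37)/24 & \text{if \(n\) is odd},\\
n(n^2+12n-40)/24 & \text{if \(n\) is even}.
\end{cases}
\]
In both cases, this equals \(\Delta(n)+n(n-3)/2\), which is thus the answer to Problem~\ref{problem:main}.

\subsection{Open problems and conjectures.}
We have not described the cases of equality. Convex position is not necessary for equality: If \(n\leq5\), then all triangles on any \(n\) points form an extremal system.

\begin{problem}
Describe all intersecting triangle systems on \(n\) points with \(\Delta(n)+n(n-3)/2\) triangles.
\end{problem}

The construction above also works for \(r\)-element sets in place of triples, and we expect it to remain optimal.

\begin{conjecture}
Let \(n\geq3\) and \(r\geq2\). Suppose that \(\mathcal F\) is a family of \(r\)-element subsets of a set of \(n\) points in general position in the plane, and that the convex hulls of any two members of \(\mathcal F\) intersect. Then, with \(k_1,\dots,k_n\) as above,
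\[
|\mathcal F|\leq\binom nr-\sum_{i=1}^n\binom{k_i-1}{r-1}.
\]
\end{conjecture}

For \(r=2\), the right-hand side equals \(n\), and this is the classical theorem on segments. For \(r=3\), this is Theorem~\ref{theorem:main}. Our argument does not extend directly to larger \(r\), because Lemma~\ref{lemma:identity} is specific to triples.

\end{document}
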